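\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{fact}[subsection]{Fact}
\newenvironment{remark}%
  {\refstepcounter{subsection}\medbreak\noindent{\bf Remark \thesubsection\space}}%
  {\par\medbreak}
\newenvironment{proof}%
  {\medbreak\noindent{\it Proof:\space}}%
  {\hfill$\blacksquare$\par\smallbreak}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\ZERO}{\mathbf 0}
\newcommand{\UN}{\mathbf 1}
\newcommand{\hL}{\widehat L}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\Ker}{Ker}

\title{Derived ideals and completion in co-Heyting algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
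We give a short proof of a theorem of Darni\`ere and Junker: the projective limit of the finite dimensional quotients of a co-Heyting algebra $L$, with the metric defined by its own codimension, is the Hausdorff completion of $L$. No finiteness or separation assumption is made. The filtration by codimension is obtained by iterating one operation on ideals, and this follows directly from the prime filter theorem. The proof uses no topology on the spectrum and no minimal prime filters, and the completion is handled by one computation on coordinates.
\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{{\bf MSC 2020:} 06D20, 06B23, 06B30}}

\section{Introduction}

The elements of codimension at least $d$ in a co-Heyting algebra $L$ form an ideal $dL$, and these ideals define a pseudometric on $L$. Darni\`ere and Junker, who introduced these notions, identified the Hausdorff completion of $L$ with the projective limit $\hL$ of its finite dimensional quotients \cite[theorems 7.1 and 7.2]{DJ}. The delicate part of their theorem is that $\hL$ has prime filters of its own, hence a codimension of its own, and that the resulting metric is the one inherited from $L$. In algebraic terms:
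\[
  \Ker\big(\hL\to L/dL\big)=d\hL .
\]
The case of finitely generated free algebras is also treated in \cite[theorem 4.10]{DJ2}. For the general case we know of no proof other than that of \cite{DJ}.

We prove the whole theorem from the definitions, which are recalled in section~\ref{se:pre}. In section~\ref{se:der} we associate to every ideal $I$ a derived ideal $\partial I$, with the following property:
\begin{quote}
A prime filter meets $\partial I$ if and only if some strictly smaller prime filter meets $I$.
\end{quote}
This is the recursion which defines the height, so $dL=\partial^dL$. It follows that $dL$ is the set of values of a term, which settles its behaviour under morphisms. In section~\ref{se:comp} we compute the above kernel, and all the metric assertions can then be read off the coordinates. The appendix, which is not needed for the main theorem, applies $\partial$ to the generators of the ideals $dL$.

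\begin{remark}
The proof in \cite{DJ} begins with two results of Hochster on the constructible topology. It compares codimension with corank (proposition 3.4), shows that the minimal prime filters containing a given element form a compact space (lemma 3.6), and runs two inductions, each of which extracts a finite subcover (proposition 3.7). All this is replaced here by lemmas~\ref{le:ll} and \ref{le:key}. The induction which lifts the codimension along surjections (corollary 3.9 there) disappears. So do the construction of a co-Heyting structure on an abstract metric completion, the extension of morphisms to it, and its subsequent identification with $\hL$.
\end{remark}

\begin{remark}
Several ingredients are borrowed. The strong order $\ll$ and its connection with the codimension are due to \cite{DJ}, and we write it in the form used in \cite[section 2.2]{D}. The element $x\wedge(b-x)$ is used for the dimension in \cite[proposition 3.5]{DJ}, in the same way as in the first half of lemma~\ref{le:key}. The second half is the separation argument familiar from canonical Kripke models. The terms $P_d$ below are dual to the classical bounded depth formulas, and their vanishing is known to bound the dimension of the whole algebra: see \cite[section 2.5]{CZ}, \cite[section 3.1]{CLQ} and \cite[proposition 3.12]{DJ}. Finally, accumulating witnesses by joins is an idea that we keep from the proof of \cite[theorem 7.1]{DJ}. We arrange it like the series argument for the completion of a module at a finitely generated ideal \cite[Tag 05GG]{St}. The main saving comes from treating all the elements $x\wedge(b-x)$, for $b\in I$, together as an ideal, to which the prime filter theorem applies.
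\end{remark}

\section{Prerequisites}\label{se:pre}

The letters $d,n$ denote non-negative integers.

\paragraph{Prime filters.}
Lattices are distributive and bounded. The complement of a prime filter is an ideal, and $a{\downarrow}$ is the ideal generated by $a$. We use the prime filter theorem in the following form (see \cite{BD}).

\begin{fact}\label{fa:pft}
If $J$ is an ideal and $a\notin J$, then some prime filter contains $a$ and is disjoint from $J$.
\end{fact}

\paragraph{Dimension and codimension.}
Consider chains of prime filters of a lattice $L$:
\[
  \p_0\subsetneq\p_1\subsetneq\cdots\subsetneq\p_d .
\]
We write $\hgt\p\geq d$ if there is such a chain with $\p_d=\p$, and $\dim a\geq d$ if there is one with $a\in\p_0$. We write $\codim a\geq d$ if every prime filter containing $a$ has height at least $d$. (These quantities may be infinite ordinals in \cite{DJ}, but only their comparison with integers matters for the theorem.) The dimension of $L$ is that of $\UN$. The sets
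\[
  dL=\{a\in L\mid\codim a\geq d\}
\]
form a decreasing sequence of ideals, with $0L=L$.

\paragraph{Co-Heyting algebras.}
A {\bf co-Heyting algebra} is a lattice with a binary operation $-$ such that
\[
  b-a\leq c\iff b\leq a\vee c .
\]
Thus $b-a$ is increasing in $b$ and decreasing in $a$, and
\[
  b-a\leq b\leq a\vee(b-a),\qquad b-(a_1\vee a_2)=(b-a_1)-a_2 .
\]
These algebras form a variety, whose congruences correspond to ideals (see \cite{BD} for the dual statements). Two elements $a,b$ have the same image in $L/I$ exactly when $a\bigtriangleup b=(a-b)\vee(b-a)$ lies in $I$. We write $\pi_d$ for the projection $L\to L/dL$.

The {\bf strong order} is defined by
\[
  a\ll b\iff a\leq b-a .
\]
Since $b-a\leq b\leq a\vee(b-a)$, this is equivalent to $a\leq b=b-a$. It is also expressed by the equation $a=a\wedge(b-a)$, so it is preserved by morphisms and can be checked coordinatewise in a projective limit.

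\paragraph{The pseudometric.}
For $a,b$ in a co-Heyting algebra $L$ put
\begin{equation}\label{eq:dist}
  \delta_L(a,b)=\inf\{2^{-d}\mid\pi_d(a)=\pi_d(b)\}.
\end{equation}
This is $2^{-\codim(a\bigtriangleup b)}$ when that codimension is finite, and $0$ otherwise. It is a pseudometric, whose topology is called {\bf codimetric}. The operations of $L$ are continuous because the $\pi_d$ are morphisms. We say that $L$ is {\bf Hausdorff} when $\bigcap_d dL=\{\ZERO\}$.

A {\bf Hausdorff completion} of $L$ is a complete metric space together with a distance preserving map from $L$ which has dense image. It is unique up to a unique isometry compatible with that map.

\section{Derived ideals}\label{se:der}

From now on $L$ is an arbitrary co-Heyting algebra.

\begin{lemma}\label{le:ll}
The following rules hold in $L$.
\begin{enumerate}
\item $x\wedge(b-x)\ll b$.
\item If $a_1\ll b_1$, $a_2\ll b_2$ and $a\leq a_1\vee a_2$, then $a\ll b_1\vee b_2$.
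\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $a=x\wedge(b-x)$ then $a\leq b-x\leq b-a$.

(2) Put $b=b_1\vee b_2$. We have $a_i\leq b_i-a_i\leq b-a_i$, hence $a_i\leq b=b-a_i$. Therefore $a\leq b=(b-a_1)-a_2\leq b-a$.
\end{proof}

The {\bf derived ideal} of an ideal $I$ of $L$ is
\[
  \partial I=\{a\in L\mid a\ll b\text{ for some }b\in I\}.
\]
It contains $\ZERO$, and it is an ideal by lemma~\ref{le:ll}(2).

\begin{lemma}\label{le:key}
A prime filter $\p$ meets $\partial I$ if and only if some prime filter $\q\subsetneq\p$ meets $I$.
\end{lemma}

\begin{proof}
Given such a $\q$, take $b\in\q\cap I$ and $x\in\p\setminus\q$. As $b\leq x\vee(b-x)$ and $\q$ is prime, $b-x\in\q$. So $x\wedge(b-x)$ lies in $\p$, and it lies in $\partial I$ by lemma~\ref{le:ll}(1).

Conversely let $a\in\p$ and $b\in I$ satisfy $a\ll b$. Whenever $b\leq a\vee c$ we have $a\leq b-a\leq c$, hence $c\in\p$. So $b$ is outside the ideal generated by $a$ and the ideal $L\setminus\p$. Fact~\ref{fa:pft} gives a prime filter $\q$ with $b\in\q\subseteq\p\setminus\{a\}$.
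\end{proof}

\begin{theorem}\label{th:der}
For every $d$ we have $dL=\partial^dL$, and the prime filters which meet this ideal are those of height at least $d$. In particular $(d+1)L=\partial(dL)$.
\end{theorem}

\begin{proof}
By lemma~\ref{le:key} applied $d$ times, $\p$ meets $\partial^dL$ if and only if $\hgt\p\geq d$. By fact~\ref{fa:pft}, an element $a$ belongs to the ideal $\partial^dL$ if and only if every prime filter containing $a$ meets this ideal, that is, if and only if $\codim a\geq d$.
\end{proof}

\begin{corollary}\label{co:morph}
Let $\varphi:L\to M$ be a morphism of co-Heyting algebras and $I$ an ideal of $L$.
\begin{enumerate}
\item $\varphi(dL)\subseteq dM$, with equality if $\varphi$ is onto.
\item $\dim L/I<d$ if and only if $dL\subseteq I$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For any ideal $J$, the elements of $\partial J$ are exactly the $x\wedge(b-x)$ with $x\in L$ and $b\in J$, by lemma~\ref{le:ll}(1) and the equational form of $\ll$. So in every co-Heyting algebra $L$, the ideal $dL$ is the set of values of the term $P_d(x_1,\dots,x_d)$ defined by
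\[
  P_0=\UN,\qquad P_{n+1}=x_{n+1}\wedge(P_n-x_{n+1}).
\]
Both claims follow, since morphisms commute with terms.

(2) By theorem~\ref{th:der}, $\dim L/I<d$ means that no prime filter meets $d(L/I)$. By fact~\ref{fa:pft} this means that $d(L/I)=\{\ZERO\}$. But $d(L/I)$ is the image of $dL$, by (1).
\end{proof}

\begin{remark}
The two first order characterisations in \cite[theorem 3.8]{DJ} can be restated as
\[
  \codim a\geq d\iff a\in\partial^dL,\qquad
  \dim a\geq d\iff\partial^d(a{\downarrow})\neq\{\ZERO\}.
\]
The first has just been proved. The second follows in the same way, by applying lemma~\ref{le:key} $d$ times starting from $I=a{\downarrow}$.
\end{remark}

\section{Hausdorff completion}\label{se:comp}

Let $\hL$ be the projective limit of all the finite dimensional quotients of $L$. Its {\bf projective topology} is the limit of the discrete topologies. By corollary~\ref{co:morph}(2) the quotients $L/nL$ are cofinal in this system, so $\hL$ is the co-Heyting algebra of all sequences
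\[
  \big(\pi_n(x_n)\big)_{n<\omega}\quad\text{with }x_n\in L\text{ and }\pi_n(x_{n+1})=\pi_n(x_n).
\]
Let $p_n:\hL\to L/nL$ be the $n$-th coordinate, and $\iota:L\to\hL$ the morphism defined by $p_n\circ\iota=\pi_n$.

\begin{theorem}[Darni\`ere--Junker]\label{th:main}
Let $L$ be any co-Heyting algebra.
\begin{enumerate}
\item For every $d$, $\Ker p_d=d\hL$. Hence $\iota$ induces an isomorphism from $L/dL$ onto $\hL/d\hL$.
\item The space $(\hL,\delta_{\hL})$, with the map $\iota$, is the Hausdorff completion of $(L,\delta_L)$. The codimetric and projective topologies of $\hL$ are equal, and its operations are the unique continuous extensions of those of $L$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Corollary~\ref{co:morph}(1) gives $p_d(d\hL)\subseteq d(L/dL)=\pi_d(dL)=\{\ZERO\}$. We prove that $\Ker p_d\subseteq d\hL$ by induction on $d$, the case $d=0$ being trivial.

Let $a\in\Ker p_{d+1}$. For each $n$ choose $a_n\in L$ with $\pi_{n+1}(a_n)=p_{n+1}(a)$, taking $a_n=\ZERO$ for $n\leq d$. Then $a_{n+1}-a_n\in(n+1)L$, so by theorem~\ref{th:der} we can choose
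\[
  c_n\in nL\quad\text{with}\quad a_{n+1}-a_n\ll c_n,
\]
taking $c_n=\ZERO$ for $n<d$. Put $b_n=\bigvee_{k<n}c_k$. Since $a_0=\ZERO$ and $a_{n+1}\leq a_n\vee(a_{n+1}-a_n)$, lemma~\ref{le:ll}(2) gives successively
\[
  a_n\ll b_n\quad\text{for every }n.
\]
As $\pi_n(b_{n+1})=\pi_n(b_n)$, the sequence $b=(\pi_n(b_n))_n$ belongs to $\hL$. As $a=(\pi_n(a_n))_n$, we have $a\ll b$. Finally $b_d=\ZERO$, so $b\in\Ker p_d\subseteq d\hL$. Theorem~\ref{th:der}, applied to $\hL$, now gives $a\in(d+1)\hL$.

Being onto, $p_d$ therefore induces an isomorphism $\hL/d\hL\to L/dL$, whose inverse is induced by $\iota$.

\smallskip
(2) By the first part, formula (\ref{eq:dist}) for $\hL$ reads
\[
  \delta_{\hL}(x,y)=\inf\{2^{-d}\mid p_d(x)=p_d(y)\}.
\]
This is a metric, and its closed balls of radius $2^{-d}$ are the fibres of $p_d$, so it defines the projective topology. It is complete: each coordinate of a Cauchy sequence is eventually constant, and the eventual values form its limit. Since $p_d\circ\iota=\pi_d$, the map $\iota$ preserves distances, and its image is dense because each $\pi_d$ is onto. The last claim follows from density, as $\iota$ is a morphism and the operations of $\hL$ are continuous.
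\end{proof}

By uniqueness of the completion, this contains both theorems 7.1 and 7.2 of \cite{DJ}. The two consequences announced with them follow quickly.

\begin{corollary}
The following are equivalent:
\begin{enumerate}
\item $\hL$ is compact.
\item All the finite dimensional quotients of $L$ are finite.
\item As a topological algebra, $\hL$ is the profinite completion of $L$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each finite dimensional quotient of $L$ is a discrete continuous image of $\hL$, so (1) implies (2). Finite algebras have finite dimension, so under (2) the two projective systems are the same, which gives (3). Profinite spaces are compact, so (3) implies (1).
\end{proof}

\begin{corollary}
If $X$ is a compact subset of a co-Heyting algebra, then all monotonic sequences in $X$ converge.
\end{corollary}

\begin{proof}
The fibres of $\pi_d$ are open, so $\pi_d(X)$ is finite, and the image under $\pi_d$ of a monotonic sequence in $X$ is eventually constant. The sequence is thus Cauchy, and it converges by compactness.
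\end{proof}

\section{Appendix}

Theorem 6.1 of \cite{DJ} adds that $dL$ and $d\hL$ have a common generator when $L$ is Hausdorff and all the quotients $L/nL$ are finite. Derived ideals reduce this to an argument in the style of Nakayama's lemma, for which one finite quotient is enough.

\begin{proposition}
Assume that $L$ is Hausdorff and $L/(d+1)L$ is finite. Then there is $e\in L$ such that $dL=e{\downarrow}$ and $d\hL=\iota(e){\downarrow}$.
\end{proposition}

\begin{proof}
Choose $e\in dL$ such that $\pi_{d+1}(e)$ is the largest element of the finite ideal $\pi_{d+1}(dL)$, and let $M=L/e{\downarrow}$. Every $a\in dL$ has the same image in $M$ as $a-e$, which lies in $(d+1)L$. So $dM=(d+1)M$ by corollary~\ref{co:morph}(1). Applying $\partial$ repeatedly, we get $dM=nM$ for all $n\geq d$.

Now let $a\in dL$ and $n\geq d$. By corollary~\ref{co:morph}(1) again, $a$ has the same image in $M$ as some $u\in nL$. Then $a\leq u\vee e$, so $a-e\leq u$ and $a-e\in nL$. Since $L$ is Hausdorff, $a-e=\ZERO$, that is $a\leq e$. Hence $dL=e{\downarrow}$.

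By theorem~\ref{th:main}, $\hL$ is Hausdorff and $\iota$ identifies $L/(d+1)L$ with $\hL/(d+1)\hL$. The ideals $dL$ and $d\hL$ have the same image in this quotient, by corollary~\ref{co:morph}(1). So the same argument applies to $\hL$ and $\iota(e)$.
\end{proof}

\end{document}
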